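\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\teich}{\mathcal{T}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\arccot}{\operatorname{arccot}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\WP}{\mathrm{WP}}

\title[Moduli space with Thurston's earthquake metric]{The diameter and the inradius of moduli space with Thurston's earthquake metric}
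\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to universal factors, the size of the moduli space of closed hyperbolic surfaces of genus $g$ with respect to Thurston's earthquake metric. We first compare the earthquake norm, uniformly in the genus, with the $L^p$-norms of holomorphic quadratic differentials. We then prove that the diameter of moduli space has order $g\log g$. Thus any two surfaces of genus $g$ are related by a sequence of left earthquakes of total magnitude $O(g\log g)$, and this bound cannot be improved. We also prove that the square of the systole is $4$-Lipschitz, and that the largest distance from a point to the boundary of moduli space has order $(\log g)^2$. The result on the diameter answers, for closed surfaces and up to a constant factor, a question of Huang, Ohshika, Pan and Papadopoulos.
\end{abstract}

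\maketitle

\section{Introduction}

The earthquake metric, introduced by Thurston in \cite{ThM}, measures how much shearing is needed to turn one hyperbolic surface into another. It is an asymmetric Finsler metric on Teichm\"uller space. Its unit sphere at a point consists of the infinitesimal left earthquakes along the measured laminations of length one, and the Weil--Petersson symplectic form identifies this convex sphere with the unit cotangent sphere of Thurston's Lipschitz metric. In contrast with the Weil--Petersson norm, the earthquake norm of a vector is not given by an integral formula: one must first find the lamination which produces the vector. This makes it hard to obtain estimates which keep track of the genus. In this paper, we obtain such estimates for closed surfaces, and we use them to measure the moduli space $\moduli_g$.

The first systematic study of this metric is due to Huang, Ohshika, Pan and Papadopoulos \cite{HOPP}. They proved that it is quasi-isometric to the Weil--Petersson metric and has the same completion, and they estimated the distance to the boundary of moduli space. The constants in these results depend on the topology of the surface in an unspecified way. It follows from their work that moduli space has finite diameter, and they asked what this diameter is \cite[\S1]{HOPP}.

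The same question has been studied for other metrics. Cavendish and Parlier \cite{CP} showed that the Weil--Petersson diameter of $\moduli_g$ lies between constant multiples of $\sqrt g$ and $\sqrt g\log g$, and this diameter is also the subject of a recent paper of Wu \cite{Wu26}. Rafi and Tao \cite{RT} treated the thick part of $\moduli_g$ for the Teichm\"uller and Lipschitz metrics, and Disarlo and Parlier \cite{DP} treated flip graphs.

Our first result, \cref{Lp}, bounds the earthquake norm by the $L^p$-norm of the corresponding quadratic differential, for every $p\in(1,2]$ and with explicit dependence on $p$ and $g$. As a consequence, the earthquake norm and the $L^1$-norm differ by at most a logarithmic factor (\cref{L1}). The proof uses the fact that the twists along simple closed geodesics are dense in the unit sphere, together with a maximum principle. This principle is an analytic form of the description of the norm by convex hulls in co-Minkowski space, due to Barbot and Fillastre \cite{BF}.

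Our main result, \cref{diameter}, says that the diameter of $\moduli_g$ for the earthquake metric lies between $cg\log g$ and $Cg\log g$, where $c$ and $C$ are universal positive constants. This answers the question of \cite{HOPP} for closed surfaces, up to a constant factor; we do not treat surfaces with cusps. The upper bound comes from \cref{Lp} and the theorem of Cavendish and Parlier. The lower bound is proved for the $L^1$-metric (\cref{radius}). It does not follow from a lower bound on the Weil--Petersson diameter, since Weil--Petersson lengths control $L^1$-lengths only from above. To prove it, we associate with every path in Teichm\"uller space, however far it enters the thin part, a graph whose size is linear in the genus and the length of the path. We then count these graphs in the manner of Sleator, Tarjan and Thurston \cite{STT}. We also observe that one earthquake is in general much less efficient than a sequence of them (\cref{single}).

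In the last section, we consider the inradius of $\moduli_g$, that is, the supremum of the distance to the boundary. Wu \cite{Wu19} proved that the square root of the systole is uniformly Lipschitz for the Weil--Petersson metric, and deduced that the Weil--Petersson inradius has order $\sqrt{\log g}$. We show that for the earthquake metric this role is played by the square of the systole (\cref{systole}), and that the inradius has order $(\log g)^2$ (\cref{inradius}). This also gives the order of growth of the best constant in the boundary estimate of \cite{HOPP}.

\section{Preliminaries}

\subsection{Generalities}
Let $S$ be a closed oriented surface of genus $g\geq 2$. We write $\teich(S)$ for its Teichm\"uller space and $\moduli_g$ for the quotient of $\teich(S)$ by the mapping class group. The letters $c$ and $C$ stand for positive constants which may change from line to line, and which depend neither on the genus nor on the hyperbolic metric.

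Let $\sigma$ be a hyperbolic metric representing $x\in\teich(S)$. We denote its distance function by $d$, its open balls by $B(z,r)$, and its area element by $dA$. The total area is $A=4\pi(g-1)$. The systole $\sys(x)$ is the length of a shortest closed geodesic. For $z\in S$, let $\lambda(z)$ be the length of a shortest non-contractible loop based at $z$, and set
$$\rho(z)=\min\{1,\lambda(z)\}.$$
We collect some standard properties of this function.

\begin{lemma}
\label{rho}
The following hold.
\begin{enumerate}[(1)]
\item We have $\rho(z')\leq e^{d(z,z')}\rho(z)$ for all $z,z'\in S$.
\item For $0<r\leq 1/2$, the projection onto $B(z,r)$ of the ball of radius $r$ in $\hyp$ centred at a lift of $z$ is at most $C/\rho(z)$-to-one. In particular, $\Area B(z,r)\geq cr^2\rho(z)$.
\item The set $\{\rho<1\}$ is contained in a disjoint union of open annuli, each of area at most $4$.
\end{enumerate}
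\end{lemma}

\begin{proof}
If $T$ is a hyperbolic isometry of translation length $\ell$, and $z$ is at distance $h$ from its axis, then
\begin{equation}
\label{displacement}
\sinh\bigl(d(z,Tz)/2\bigr)=\cosh h\,\sinh(\ell/2).
\end{equation}
Part (1) follows from this and from the inequality $k\sinh t\leq\sinh(kt)$, valid for $k\geq 1$ and $t\geq 0$.

For (2), let $w\in B(z,r)$, and let $\tilde w$ be a lift of $w$ in the given ball. The deck transformations which move $\tilde w$ by at most $1$ are powers of a single element $T$, by \cite[Theorem 8.3.1]{Bea}. If $T^k\tilde w$ lies in the ball, then \eqref{displacement} gives $|k|\sinh(\lambda(w)/2)\leq\sinh(1/2)$. By (1), this implies $|k|\leq C/\rho(z)$.

For (3), we take the standard collars of the simple closed geodesics of length less than $1$. They are disjoint and cover $\{\rho<1\}$ \cite[\S4.1]{Bus}. The collar of a geodesic of length $\ell$ has area $2\ell/\sinh(\ell/2)\leq 4$.
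\end{proof}

For a holomorphic quadratic differential $q$, we denote by $|q|$ its pointwise norm with respect to $\sigma$. The symmetric tensor $\Re q$ has eigenvalues $\pm|q|$. Inequalities between symmetric tensors are understood in the sense of quadratic forms.

\begin{lemma}
\label{mean value}
Let $q$ be a holomorphic quadratic differential on $(S,\sigma)$, let $z\in S$, and let $\tilde B\subset\hyp$ be the ball of radius $1/2$ centred at a lift of $z$. Then, for $1\leq p\leq 2$,
$$|q|(z)^p\leq C\int_{\tilde B}|q|^p\,dA\qquad\text{and}\qquad |q|(z)\leq\frac{C}{\rho(z)}\int_{B(z,1/2)}|q|\,dA .$$
\end{lemma}

\begin{proof}
The first inequality is the sub-mean value property of the $p$-th power of the modulus of a holomorphic function, applied in the disc model centred at the lift of $z$. The second follows from the first and \cref{rho}(2).
\end{proof}

\subsection{The earthquake metric}
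For a measured lamination $\mu\in\ml(S)$, let $\e_\mu\in T_x\teich(S)$ be the initial velocity of the left earthquake along $\mu$. For a simple closed geodesic $\gamma$, the vector $\e_\gamma$ is the Fenchel--Nielsen twist. Kerckhoff \cite{Ker85} proved that $\mu\mapsto\e_\mu$ is a positively homogeneous homeomorphism from $\ml(S)$ onto $T_x\teich(S)$.

\begin{definition}
The \emph{earthquake norm} on $T_x\teich(S)$ is defined by $\Vert\e_\mu\Vert_e=\ell_\mu(x)$, where $\ell_\mu$ is the length function of $\mu$. The \emph{earthquake distance} $d_e(x,y)$ is the infimum of the lengths, for this norm, of the piecewise $C^1$ paths from $x$ to $y$.
\end{definition}

This norm is convex and positively homogeneous \cite[\S5]{ThM}, but not symmetric. Since weighted simple closed geodesics are dense in $\ml(S)$, the vectors $t\e_\gamma$ with $t>0$ are dense in $T_x\teich(S)$. Therefore an inequality between continuous positively homogeneous functions on $T_x\teich(S)$ need only be checked on twists.

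The \emph{magnitude} of the earthquake along $\mu$ starting at $x$ is the number $\ell_\mu(x)$, and $\ell_\mu$ is constant along this earthquake. It is shown in \cite{HOPP} that $d_e(x,y)$ is the infimum of the total magnitudes of the finite sequences of left earthquakes leading from $x$ to $y$. We shall also use the following consequence of the cosine formula \cite{Ker83}, in which $i$ is the intersection number:
\begin{equation}
\label{cosine}
|d\ell_\gamma(\e_\mu)|\leq i(\gamma,\mu).
\end{equation}

All the metrics considered here are invariant under the mapping class group. We use the same symbols for the induced distances on $\moduli_g$, obtained by taking the infimum over lifts. The diameter is the supremum of the distance over ordered pairs.

\subsection{Quadratic differentials and \texorpdfstring{$L^p$}{Lp}-norms}
For a geodesic line $\tilde\gamma$ in $\hyp$, let $\theta_{\tilde\gamma}$ be the pull-back of $d\zeta^2/\zeta^2$ by an orientation-preserving isometry taking $\tilde\gamma$ to the imaginary axis. Let $r$ be the distance to $\tilde\gamma$, and let $\tau$ and $\nu$ be unit covectors which are respectively tangent and normal to the level curves of $r$. Then
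\begin{equation}
\label{theta}
|\theta_{\tilde\gamma}|=\frac1{\cosh^2r},\qquad \Re\theta_{\tilde\gamma}=\frac{\tau\otimes\tau-\nu\otimes\nu}{\cosh^2r}.
\end{equation}
For a simple closed geodesic $\gamma$, we set $\Theta_\gamma=\sum\theta_{\tilde\gamma}$, where the sum is over the lifts of $\gamma$.

Every tangent vector to $\teich(S)$ is represented by a unique harmonic Beltrami differential. By Wolpert's formula \cite{Wol}, the one representing $\e_\gamma$ is a universal constant multiple of $\overline{\Theta_\gamma}/\sigma$. Rescaling by this constant, we obtain a real-linear isomorphism $v\mapsto q_v$ from $T_x\teich(S)$ to the space of holomorphic quadratic differentials, such that $q_{\e_\gamma}=\Theta_\gamma$ for every $\gamma$. We set
$$\Vert v\Vert_p=\Bigl(\int_S|q_v|^p\,dA\Bigr)^{1/p},$$
and we denote the associated symmetric distance by $d_p$. The norm $\Vert\cdot\Vert_2$ is a universal multiple of the Weil--Petersson norm. For other values of $p$, metrics of this kind are considered in \cite{Wu23}.

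We shall need three further known facts. The first is that the Weil--Petersson gradient of $\ell_\gamma$ satisfies
\begin{equation}
\label{gradient}
|q_{\nabla\ell_\gamma}|\leq C|\Theta_\gamma|\qquad\text{and}\qquad\Vert\nabla\ell_\gamma\Vert_{\WP}^2\geq c\,\ell_\gamma ,
\end{equation}
by \cite{Wol} and by Riera's formula \cite{Rie} respectively.

The second concerns lifts of paths. Let $(x_t)$ be a piecewise smooth path in $\teich(S)$, and let $\sigma_0$ represent $x_0$. Then the path is represented by a piecewise smooth family of hyperbolic metrics $\sigma_t$ starting at $\sigma_0$ such that
$$\partial_t\sigma_t=\Re\psi_t,$$
where $\psi_t$ is a holomorphic quadratic differential on $(S,\sigma_t)$ and $|\psi_t|$ is a universal multiple of $|q_{\dot x_t}|$. Indeed, the derivative of any family of hyperbolic metrics is the sum of such a tensor and a Lie derivative \cite{Tro}, and the latter is removed by an isotopy. We call such a family \emph{horizontal}.

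The third is the upper bound of Cavendish and Parlier. They state it for large $g$, and it holds for all $g$ since each $\moduli_g$ has finite diameter.

\begin{theorem}[\cite{CP}, Theorem 1.2]
\label{CP}
The Weil--Petersson diameter of $\moduli_g$ is at most $C\sqrt g\log g$.
\end{theorem}

\section{The earthquake norm and the \texorpdfstring{$L^p$}{Lp}-norms}
In \cite{HOPP}, the earthquake norm was bounded by the Weil--Petersson norm times a constant depending on $S$. In this section, we compare it with all the norms $\Vert\cdot\Vert_p$ for $1\leq p\leq 2$, uniformly in $S$. One direction is immediate.

\begin{lemma}
\label{easy}
For every tangent vector $v$, we have $\Vert v\Vert_1\leq\pi\Vert v\Vert_e$.
\end{lemma}

\begin{proof}
It is enough to treat $v=\e_\gamma$. Unfolding the series and using \eqref{theta}, we get
$$\int_S|\Theta_\gamma|\,dA\leq\ell_\gamma\int_{-\infty}^{\infty}\frac{\cosh r}{\cosh^2r}\,dr=\pi\ell_\gamma .\qedhere$$
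\end{proof}

The next proposition bounds the norm of a vector from above without any knowledge of its lamination. In the language of \cite{BF,BoS}, the function $\varphi$ defines a convex surface in a co-Minkowski manifold, and such a surface lies outside the convex core. We give a direct proof.

\begin{proposition}
\label{barrier}
Let $v\in T_x\teich(S)$, and let $\varphi$ be a $C^2$ function on $S$ such that $\varphi\sigma-\Hess\varphi\geq\Re q_v$. Then
$$\Vert v\Vert_e\leq\frac2\pi\int_S\varphi\,dA .$$
\end{proposition}

\begin{proof}
We first consider the case $v=\e_\gamma$. For $r\geq0$, set
$$f(r)=1-\sinh r\,\arccot(\sinh r).$$
We have $f(0)=1$, the functions $f$ and $f'$ are $O(e^{-2r})$, and a computation gives
$$f''=f+\frac1{\cosh^2r},\qquad f'\tanh r=f-\frac1{\cosh^2r},\qquad\int_0^\infty f\cosh r\,dr=\frac\pi4 .$$
For a lift $\tilde\gamma$ of $\gamma$, let $f_{\tilde\gamma}=f(d(\cdot,\tilde\gamma))$. Away from $\tilde\gamma$, its Hessian is $f''\,\nu\otimes\nu+f'\tanh r\,\tau\otimes\tau$. Hence, by \eqref{theta},
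$$f_{\tilde\gamma}\,\sigma-\Hess f_{\tilde\gamma}=\Re\theta_{\tilde\gamma}\quad\text{on }\hyp\setminus\tilde\gamma .$$

Let $u=\sum f_{\tilde\gamma}$, the sum being over all lifts. The number of lifts meeting a given ball of radius $R$ is $O(e^R)$. Therefore, once the finitely many lifts meeting a compact set are left out, the series converges in the $C^2$-topology on that set. Thus $u$ is a continuous function on $S$, of class $C^2$ outside $\gamma$, and
$$u\sigma-\Hess u=\Re\Theta_\gamma\quad\text{on }S\setminus\gamma,\qquad\int_Su\,dA=\frac\pi2\,\ell_\gamma .$$
Along a lift $\tilde\gamma$, the term $f_{\tilde\gamma}$ is equal to $1$, and so is the value of $\Re\theta_{\tilde\gamma}$ on the unit tangent vector. The other terms are smooth there, because $\gamma$ is simple. Hence the restriction of $u$ to $\gamma$, parametrised by arc length, is of class $C^2$ and satisfies $u-u''=\Re\Theta_\gamma(\dot\gamma,\dot\gamma)$.

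Now set $w=u-\varphi$. We have $\Hess w\geq w\sigma$ on $S\setminus\gamma$, and $w''\geq w$ along $\gamma$. The first inequality excludes a positive maximum of $w$ outside $\gamma$, and the second excludes one on $\gamma$. Therefore $u\leq\varphi$. Integrating, we obtain the desired inequality for $\e_\gamma$, and hence, by homogeneity, for $t\e_\gamma$ with $t>0$.

For a general $v$, take vectors $v_n=t_n\e_{\gamma_n}$ converging to $v$, and set $\epsilon_n=\sup|q_{v_n}-q_v|$. The function $\varphi+\epsilon_n$ satisfies the hypothesis for $v_n$, so that $\Vert v_n\Vert_e\leq\frac2\pi\int_S(\varphi+\epsilon_n)\,dA$. Since $\epsilon_n\to0$, the proposition follows.
\end{proof}

We now construct a suitable function $\varphi$ from $q_v$.

\begin{theorem}
\label{Lp}
For every $p\in(1,2]$ and every tangent vector $v$ to $\teich(S)$, we have
$$\Vert v\Vert_e\leq\frac{C}{p-1}\,g^{1-1/p}\,\Vert v\Vert_p .$$
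\end{theorem}

\begin{proof}
We may assume that $q=q_v$ is not zero. Set $a=1/p$ and $s=\sqrt{(1+p)/2}$. Then
$$1-as^2=\frac{1-a}2,\qquad s-1\geq\frac{p-1}5 .$$
For $w\in\hyp$, the function $F=\cosh d(\cdot,w)$ satisfies $\Hess F=F\sigma$ and $|dF|^2=F^2-1$. It follows that
\begin{equation}
\label{kernel}
\begin{split}
\Hess F^{-s}&=-sF^{-s}\sigma+s(s+1)F^{-s-2}\,dF\otimes dF\\
&\leq\bigl(s^2F^{-s}-s(s+1)F^{-s-2}\bigr)\sigma .
\end{split}
\end{equation}
Lift $q$ to $\hyp$, and define
$$P(z)=\int_{\hyp}\frac{|q|(w)^p}{\cosh^sd(z,w)}\,dA(w),\qquad Q(z)=\int_{\hyp}\frac{|q|(w)^p}{\cosh^{s+2}d(z,w)}\,dA(w).$$
Since $|q|$ is bounded and $s>1$, these integrals converge, and the first can be differentiated twice under the integral sign. They define positive functions on $S$. By \eqref{kernel}, we have $\Hess P\leq(s^2P-s(s+1)Q)\sigma$. Since $t\mapsto t^a$ is concave, we also have $\Hess P^a\leq aP^{a-1}\Hess P$. Therefore
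\begin{align*}
P^a\sigma-\Hess P^a&\geq\bigl((1-as^2)P^a+as(s+1)P^{a-1}Q\bigr)\sigma\\
&\geq\tfrac12\bigl((1-a)P^a+aP^{a-1}Q\bigr)\sigma\;\geq\;\tfrac12\,Q^a\sigma ,
\end{align*}
where the last step is the weighted inequality of arithmetic and geometric means. By \cref{mean value}, we have $Q\geq c|q|^p$, and hence $Q^a\sigma\geq c\Re q$. Thus \cref{barrier} applies to $\varphi=CP^a$.

It remains to estimate the integral of $P^a$. The kernel $\cosh^{-s}d(z,w)$ is symmetric and has integral $2\pi/(s-1)$ over $\hyp$, so that
$$\int_SP\,dA=\frac{2\pi}{s-1}\Vert v\Vert_p^p\leq\frac{10\pi}{p-1}\Vert v\Vert_p^p .$$
By H\"older's inequality,
$$\int_SP^a\,dA\leq A^{1-a}\Bigl(\int_SP\,dA\Bigr)^a\leq\frac{10\pi}{p-1}A^{1-a}\Vert v\Vert_p ,$$
which proves the theorem.
\end{proof}

We can reach $p=1$ at the cost of a logarithm, by optimising the exponent as in Yano's extrapolation theorem \cite{Yano}. For $x\in\teich(S)$, we set
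$$\Lambda(x)=\log\frac{g}{\min\{1,\sys(x)\}} .$$

\begin{corollary}
\label{L1}
For every $v\in T_x\teich(S)$, we have
$$\frac1\pi\Vert v\Vert_1\leq\Vert v\Vert_e\leq C\Lambda(x)\Vert v\Vert_1 .$$
\end{corollary}

\begin{proof}
The first inequality is \cref{easy}. Let $m=\min\{1,\sys(x)\}$. By \cref{mean value}, we have $\sup|q_v|\leq C\Vert v\Vert_1/m$, and hence $\Vert v\Vert_p\leq Cm^{1/p-1}\Vert v\Vert_1$. \cref{Lp} then gives
$$\Vert v\Vert_e\leq\frac C{p-1}\,e^{(p-1)\Lambda(x)}\Vert v\Vert_1 .$$
We take $p=1+1/(2\Lambda(x))$, which is less than $2$ since $\Lambda(x)\geq\log2$.
\end{proof}

We shall see in \cref{last} that the factor $\log g$ in this corollary is necessary.

\section{The rescaled distance}
A path of small $L^1$-length can change the hyperbolic distance across a thin collar by an arbitrarily large amount. In this section, we replace the hyperbolic distance by one which does not have this defect, and whose balls have areas controlled independently of the systole.

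\begin{definition}
The \emph{rescaled distance} $\delta(z,z')$ on $(S,\sigma)$ is the infimum of $\int_\alpha\rho\,ds$ over the rectifiable paths $\alpha$ from $z$ to $z'$. We denote its open balls by $D(z,r)$.
\end{definition}

This is a length metric inducing the usual topology of $S$, so that any two points are joined by a minimising path. Since $\rho\leq1$, we have $\delta\leq d$. Areas are always measured with respect to $\sigma$.

\begin{lemma}
\label{bounded geometry}
The following hold.
\begin{enumerate}[(1)]
\item If $\alpha$ is a minimising path for $\delta$, then for every $w\in S$ the part of $\alpha$ in $B(w,1)$ has hyperbolic length at most $2e^2$.
\item We have $\Area D(z,r)\geq cr^3$ for $0<r\leq1$.
\item We have $\Area D(z,R)\leq Ce^{CR}$ for all $R>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the closure of $B(w,1)$, we have $\rho(w)/e\leq\rho\leq e\rho(w)$ by \cref{rho}(1). The first and the last points of $\alpha$ in this closed ball are therefore at rescaled distance at most $2e\rho(w)$. This is also a bound for the rescaled length of $\alpha$ between them, and (1) follows.

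For (2), we may assume that $D(z,r/2)\neq S$. Take a minimising path $\alpha$ of rescaled length $r/2$ starting at $z$, parametrised by hyperbolic arc length. The balls $B(\alpha(s),r/2)$ are contained in $D(z,r)$. Using \cref{rho}(2), and then Fubini's theorem and (1), we get
$$cr^3\leq\int_\alpha\Area B(\alpha(s),r/2)\,ds\leq2e^2\Area D(z,r).$$

For (3), we first show that $\Area D(z,1/4)\leq4$. Suppose that this ball contains a point $w$ with $\rho(w)=1$. A path from $w$ which leaves $B(w,1)$ has rescaled length at least $\int_0^1e^{-s}ds>1/2$. Hence $D(z,1/4)$ is contained in $B(w,1)$, whose area is less than $4$. If there is no such point, then $D(z,1/4)$, being connected, lies in one of the annuli of \cref{rho}(3).

Now let $Z$ be a maximal $1/20$-separated set for $\delta$. By (2) and the bound just proved, at most $C$ points of $Z$ lie within distance $3/20$ of a given point. Fix a point $z_0\in Z$ nearest to $z$. Cut a minimising path from $z$ to a point $w\in D(z,R)$ into pieces of length at most $1/20$, and replace their endpoints by nearest points of $Z$. We obtain a chain in $Z$ from $z_0$ to a point within $1/20$ of $w$, with at most $20R+1$ steps, each of size at most $3/20$. Therefore $D(z,R)$ is covered by at most $C^{20R+2}$ balls of radius $1/20$, and (3) follows.
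\end{proof}

Parts (2) and (3) show that there is a universal function $K(R)=Ce^{CR}$ with the following property: a $1/2$-separated set for $\delta$ has at most $K(R)$ points within distance $R$ of any given point. Such a set has at most $Cg$ points in all. Moreover, we can fix a universal constant $\beta>0$ such that
\begin{equation}
\label{summable}
\sum_{z\in Z}e^{-\beta\delta(z,w)}\leq C
\end{equation}
for every $1/2$-separated set $Z$ and every $w\in S$.

We next let the metric vary. Let $(\sigma_t)$ be a horizontal family with $\partial_t\sigma_t=\Re\psi_t$. The objects associated with $\sigma_t$ will carry the subscript $t$.

\begin{lemma}
\label{variation}
For $z,z'\in S$, the function $t\mapsto\delta_t(z,z')$ is locally Lipschitz, and for almost every $t$ we have
$$\Bigl|\frac d{dt}\delta_t(z,z')\Bigr|\leq C\int_{D_t(z,\,\delta_t(z,z')+1)}|\psi_t|\,dA_t .$$
\end{lemma}

\begin{proof}
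The constants implicit in the $O$-terms below may depend on the family, but not on the points of $S$. The metrics $\sigma_t$ and $\sigma_{t+\eta}$ are $(1+O(|\eta|))$-bi-Lipschitz, and the same is then true of the rescaled distances. This proves the first assertion.

Fix a time $t$ at which the family is smooth, and set
$$M(w)=\frac1{\rho_t(w)}\int_{B_t(w,1)}|\psi_t|\,dA_t .$$
By \cref{mean value} and \cref{rho}(1), we have $|\psi_t|\leq CM(w)$ on the closure of $B_t(w,1/2)$. If $\lambda_t(w)\leq1$, then a shortest non-contractible loop at $w$ lies in this closed ball. Measuring this loop with $\sigma_{t+\eta}$, we obtain
$$\rho_{t+\eta}(w)\leq\rho_t(w)\bigl(1+C|\eta|M(w)+O(\eta^2)\bigr)$$
for $\eta$ of either sign. If $\lambda_t(w)>1$, then $\rho_t(w)=1$ and this inequality is trivial. The length element at $w$ satisfies an inequality of the same form.

Let $\alpha$ be a minimising path for $\delta_t$ from $z$ to $z'$. Using it as a competitor at time $t+\eta$, we get
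$$\delta_{t+\eta}(z,z')\leq\delta_t(z,z')+C|\eta|\int_\alpha\rho_tM\,ds+O(\eta^2).$$
By Fubini's theorem and \cref{bounded geometry}(1), the last integral is at most $2e^2$ times the integral of $|\psi_t|$ over the hyperbolic $1$-neighbourhood of $\alpha$. This neighbourhood is contained in $D_t(z,\delta_t(z,z')+1)$. Since $\eta$ can have either sign, the desired bound holds wherever the derivative exists.
\end{proof}

We measure the amount of deformation taking place near $z$ at time $t$ by
$$m_t(z)=\int_Se^{-\beta\delta_t(z,w)}|\psi_t|(w)\,dA_t(w).$$
The triangle inequality gives
\begin{equation}
\label{Harnack}
m_t(z')\leq e^{\beta\delta_t(z,z')}m_t(z).
\end{equation}

\begin{corollary}
\label{stability}
There is a universal constant $\epsilon>0$ with the following property. If $\int_{t_1}^{t_2}m_t(z)\,dt\leq\epsilon$, then for every $z'\in S$ the function $t\mapsto\min\{\delta_t(z,z'),9\}$ has oscillation at most $1/4$ on $[t_1,t_2]$.
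\end{corollary}

\begin{proof}
By \cref{variation}, the derivative of this function is bounded in absolute value almost everywhere by $Ce^{10\beta}m_t(z)$.
\end{proof}

\section{The graph of a path}
In this section, we record the changes of the surface along a path by a graph of bounded degree. There are superexponentially many graphs of bounded degree with $N$ vertices. The graphs which we obtain are built by local steps, however, and this makes their number only exponential.

\begin{definition}
Let $W_0$ be a finite graph, and let $\Delta$ and $k$ be positive numbers. A finite simple graph $W$ is a \emph{$(\Delta,k)$-extension} of $W_0$ if its degrees are at most $\Delta$ and it is obtained from $W_0$ by repeating the following step. A new vertex $v$ is added and is joined to an existing vertex, called its \emph{parent}. It is then joined to some further existing vertices, each of which is at distance at most $k$ from the parent in the graph constructed before the addition of $v$.
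\end{definition}

The following lemma is a variant of the counting theorem for graph grammars of Sleator, Tarjan and Thurston \cite{STT}; see also \cite{BZ} for the related bound on locally constructible spheres. The point is that the order of the steps need not be recorded.

\begin{lemma}
\label{counting}
There is a constant $b$, depending only on $\Delta$ and $k$, such that $W_0$ has at most $b^N$ $(\Delta,k)$-extensions with at most $N$ vertices, up to isomorphisms fixing $W_0$.
\end{lemma}

\begin{proof}
We fix an order on the vertices and on the edges of $W_0$. Given an extension $W$ and a construction of it, we number the edges at each vertex in the order of their creation, beginning with the edges of $W_0$. An edge path is then determined by its initial vertex and a sequence of numbers which are at most $\Delta$.

The parent relation defines a forest whose roots are the vertices of $W_0$. We order the children of each vertex by their creation. There are at most $2\cdot4^N$ such ordered forests with at most $N$ vertices. We label each new vertex $v$ with the following data:
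\begin{enumerate}[(a)]
\item the number, at the parent of $v$, of the edge joining it to $v$;
\item for each of the other edges created with $v$, in order, its number at its other endpoint $w$, and the sequence of numbers describing a path of length at most $k$ from the parent to $w$ which existed before $v$ was added.
\end{enumerate}
The number of possible labels depends only on $\Delta$ and $k$. It is therefore enough to show that the labelled forest determines $W$.

Suppose that $W$ and $W'$ have the same labelled forest, and use it to identify their vertices. We claim that every edge of $W$ is an edge of $W'$, with the same numbers at both ends. This is true for the edges of $W_0$. We argue by induction on the order in which the vertices were added to $W$. For the edge joining $v$ to its parent, the claim follows from (a). For another edge $vw$ created with $v$, the path recorded in (b) consists of earlier edges of $W$. By the induction hypothesis, the same sequence of numbers leads from the parent of $v$ to $w$ in $W'$ as well. Hence the corresponding entry of the label describes the edge $vw$ in $W'$ too, with the same numbers. This proves the claim, and by symmetry $W=W'$.
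\end{proof}

We now attach an extension to each path.

\begin{proposition}
\label{graph}
There are universal constants $\Delta$ and $k$ such that for every hyperbolic metric $\sigma_0$ on $S$, there is a graph $W_0$ with the following property. Let $(\sigma_t)_{0\leq t\leq T}$ be a horizontal family starting at $\sigma_0$, and let $L$ be its $L^1$-length. Then there are a $(\Delta,k)$-extension $W$ of $W_0$ and a map $\Phi$ from $S$ to the vertex set of $W$ such that:
\begin{enumerate}[(1)]
\item $W$ has at most $C(g+L)$ vertices;
\item if $\Phi(z)=\Phi(z')$, then $\delta_T(z,z')\leq5/2$;
\item if $\delta_T(z,z')\leq R$, then $\Phi(z)$ and $\Phi(z')$ are at distance at most $K(R+4)$ in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We set $k=K(6)$, and we take $\epsilon$ as in \cref{stability}. The vertices of $W$ will be called \emph{markers}. A marker $v$ is born at a time $t_v$ and at a point $z_v\in S$. Its \emph{cell} is the open set $U_v=D_{t_v}(z_v,1)$, which does not change afterwards. Its \emph{age} at time $t$ is $\int_{t_v}^tm_s(z_v)\,ds$.

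We first describe the construction. To \emph{fill} the surface at time $t$ means to repeat the following operation until the cells of the living markers cover $S$: choose an uncovered point, create a marker $v$ there, and join $v$ by an edge to every other living marker whose cell meets $U_v$. At time $0$, we start with no markers and fill the surface. This gives the graph $W_0$, which we choose once and for all for $\sigma_0$. Whenever the age of a living marker $u$ reaches $\epsilon$, this marker dies and we fill the surface again. The markers created in this filling are the children of $u$, and each of them is joined to $u$ before its other edges are added. Dead markers and their edges remain in the graph. If several markers reach the age $\epsilon$ at the same time, we treat them one after another.

We next describe the living markers. Their ages are at most $\epsilon$. Hence, by \cref{stability},
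\begin{equation}
\label{cell}
D_t(z_v,3/4)\subset U_v\subset D_t(z_v,5/4)
\end{equation}
throughout the life of $v$, the moment of its death included. Suppose that $v$ and $w$ are both living at time $t$, and that $v$ was created after $w$. Then $z_v\notin U_w$, so that $\delta_{t_v}(z_v,z_w)\geq3/4$ by \eqref{cell}. By \cref{stability} again, $\delta_t(z_v,z_w)\geq1/2$. Thus the positions of the living markers always form a $1/2$-separated set. It follows that every filling terminates, and that $W_0$ has at most $Cg$ vertices. The children of $u$ are born in $U_u$, and therefore there are at most $k$ of them.

By \eqref{summable}, the sum of $m_t(z_v)$ over the markers living at time $t$ is at most $C\int_S|\psi_t|\,dA_t$. Integrating over $t$, we see that at every stage of the construction the ages of all markers, living or dead, add up to at most $CL$. Each dead marker contributes $\epsilon$ to this sum. Hence there are at most $CL/\epsilon$ deaths, the construction reaches the time $T$ after finitely many steps, and (1) holds.

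We shall use the following observation twice. Suppose that at some moment $t$ the cells of the living markers cover $S$, and that $u$ and $w$ are living markers with $\delta_t(z_u,z_w)\leq R$. Then they are at distance at most $K(R+5/4)$ in the graph constructed so far. Indeed, consider the living markers whose cells meet a minimising path from $z_u$ to $z_w$. By \eqref{cell}, there are at most $K(R+5/4)$ of them, and they include $u$ and $w$. Their cells are open and cover a connected set, and two living markers whose cells meet are adjacent. Therefore they span a connected subgraph.

Let us check that the steps of the construction have the required form. Let $v$ be a child of $u$, born at time $t$ and joined at its birth to a living marker $w$. By \eqref{cell},
\begin{equation}
\label{near}
\delta_t(z_u,z_w)<5/4+1+5/4<4 .
\end{equation}
If $w$ is also a child of $u$, then it is already adjacent to $u$. Otherwise $w$ was living just before the death of $u$, when the cells covered $S$. The observation then shows that $w$ is at distance at most $k$ from $u$ in the graph constructed before $v$.

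We now bound the degree of a marker $w$. It has at most one parent and at most $k$ children. It has at most $k$ further neighbours in $W_0$ or acquired at its own birth. By \eqref{near}, each of its remaining neighbours is a child of a marker $u$ which dies during the life of $w$, at distance less than $4$ from $z_w$. It is enough to bound the number of these markers $u$. By \cref{stability} applied at $z_w$, we have $\delta_s(z_u,z_w)<5$ throughout the life of $w$. Hence at most $k$ of them are living at any one moment of this life, and in particular at most $k$ of them were created before $w$. The others are born and die during the life of $w$. By \eqref{Harnack}, each of them ages at most $e^{5\beta}$ times as fast as $w$, so that the sum of their ages is at most $ke^{5\beta}\epsilon$. As each of them reaches the age $\epsilon$, their number is at most $ke^{5\beta}$. Thus all degrees are at most
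$$\Delta=1+2k+k^2(1+e^{5\beta}).$$

Finally, we let $\Phi(z)$ be any marker living at the end of the construction whose cell contains $z$. Then (2) follows from \eqref{cell}, and (3) follows from \eqref{cell} and the observation above.
\end{proof}

\section{The diameter of moduli space}
We shall now exhibit more surfaces than the graphs of short paths can account for. Take $n=2g-2$ copies $P_1,\dots,P_n$ of the hyperbolic pair of pants whose three boundary geodesics have length $1$. Glue them in a cycle, $P_i$ to $P_{i+1}$ with indices modulo $n$, so that each $P_i$ has one free boundary component left. Given an involution $\iota$ of $\{1,\dots,n\}$ without fixed points, glue the free boundary component of $P_i$ to that of $P_{\iota(i)}$. All the gluings respect the orientations of the pieces, and the twists are chosen arbitrarily. We obtain a point $y_\iota\in\moduli_g$. The number of such involutions is
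$$1\cdot3\cdots(2g-3)\geq(g-1)!\,.$$

\begin{theorem}
\label{radius}
For every $x\in\moduli_g$, there is a point $y\in\moduli_g$ such that $d_1(x,y)\geq cg\log g$.
\end{theorem}

\begin{proof}
Fix a metric $\sigma_0$ representing $x$, and let $W_0$ be the graph given by \cref{graph}. Let $L$ be a number such that $d_1(x,y_\iota)<L$ for every $\iota$. For each $\iota$, choose a horizontal family of $L^1$-length less than $L$ which starts at $\sigma_0$ and ends at a metric isometric to $y_\iota$. \cref{graph} gives a $(\Delta,k)$-extension $W$ of $W_0$ with at most $N=C(g+L)$ vertices, together with a map $\Phi$. Choose a point $o_i$ in each $P_i$, and set $v_i=\Phi(o_i)$.

The hyperbolic diameter of $P_i$ is a universal constant, and $\delta\leq d$. By \cref{graph}(3), the vertices $v_{i+1}$ and $v_{\iota(i)}$ are therefore at universally bounded distance from $v_i$ in $W$. By \cref{graph}(2), the pairs of pants $P_j$ with $v_j=v_i$ all lie in a rescaled ball of universal radius. Each of them has area $2\pi$, so their number is universally bounded, by \cref{bounded geometry}(3).

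The involution $\iota$ is determined by the following data:
\begin{enumerate}[(a)]
\item the graph $W$, up to isomorphism;
\item the sequence of vertices $v_1,\dots,v_n$;
\item for each $i$, the vertex $v_{\iota(i)}$, and the rank of $\iota(i)$ among the indices $j$ with $v_j=v_{\iota(i)}$.
\end{enumerate}
By \cref{counting}, there are at most $C^N$ possibilities for (a). Since $W$ has bounded degree, the preceding paragraph shows that there are then at most $NC^n$ possibilities for (b), and at most $C^n$ for (c). Hence
$$(g-1)!\leq NC^{N+2n}.$$
Taking logarithms, we obtain $L\geq cg\log g-Cg$.

This proves the theorem when $g$ is larger than a universal constant. For each of the finitely many remaining genera, it is enough to fix two distinct points of $\moduli_g$. Every $x$ is then at least half their distance away from one of them.
\end{proof}

We can now answer the question of \cite{HOPP}.

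\begin{theorem}
\label{diameter}
There are universal constants $c,C>0$ such that, for every $g\geq2$,
$$c\,g\log g\leq\diam(\moduli_g,d_e)\leq C\,g\log g .$$
Moreover, for every $x\in\moduli_g$, there is a point $y$ such that both $d_e(x,y)$ and $d_e(y,x)$ are at least $cg\log g$.
\end{theorem}

\begin{proof}
By \cref{easy}, we have $d_1\leq\pi d_e$. Since $d_1$ is symmetric, the lower bound and the last statement follow from \cref{radius}. By \cref{Lp} with $p=2$, we have $d_e\leq C\sqrt g\,d_{\WP}$. The upper bound then follows from \cref{CP}.
\end{proof}

The same argument applies to the metrics $d_p$. We claim no novelty for the case $p=2$, for which we refer to \cite{CP,Wu26}.

\begin{corollary}
For $1\leq p\leq2$, the diameter of $(\moduli_g,d_p)$ lies between $cg^{1/p}\log g$ and $Cg^{1/p}\log g$.
\end{corollary}

\begin{proof}
H\"older's inequality gives $A^{1/p-1}d_1\leq d_p\leq A^{1/p-1/2}d_2$, and we apply \cref{radius,CP}.
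\end{proof}

By Thurston's earthquake theorem, any two surfaces are related by a single left earthquake. Nevertheless, the bound of \cref{diameter} cannot be attained in this way. This is a consequence of the theorem of Guth, Parlier and Young \cite{GPY}, which says that for every $\eta>0$ and all sufficiently large $g$, there is a surface in $\moduli_g$ all of whose pants decompositions have total length at least $g^{7/6-\eta}$.

\begin{proposition}
\label{single}
For every $\eta>0$ and all sufficiently large $g$, there are $x,y\in\moduli_g$ such that every earthquake from $x$ to a surface isometric to $y$ has magnitude at least $g^{7/6-\eta}$.
\end{proposition}

\begin{proof}
We may assume that $\eta<1/6$. Let $x$ be a surface as above, and let $y$ be one of the surfaces $y_\iota$, with its pants decomposition $\Gamma$. Suppose that the earthquake along $\mu$ takes $x$ to $y$. The curves of $\Gamma$ have length $1$ on $y$, and so they have disjoint collars of total width greater than $2$. Hence $i(\Gamma,\mu)\leq\ell_\mu(y)/2=\ell_\mu(x)/2$. Integrating \eqref{cosine} along the earthquake, we get
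$$g^{7/6-\eta}\leq\ell_\Gamma(x)\leq\ell_\Gamma(y)+i(\Gamma,\mu)\leq3g+\ell_\mu(x)/2 .$$
For large $g$, this gives $\ell_\mu(x)\geq g^{7/6-\eta}$.
\end{proof}

\section{Systoles and the inradius}
\label{last}
For $x\in\moduli_g$, we define the distance to the boundary by
$$d_e(x,\partial)=\lim_{\eta\to0}\ \inf\{d_e(x,y)\mid\sys(y)\leq\eta\},$$
and we call its supremum over $x$ the \emph{inradius} of $\moduli_g$. It is proved in \cite{HOPP} that $d_e$ extends continuously to the Deligne--Mumford compactification, so that this is the distance from $x$ to the locus of nodal surfaces. It is also proved there that
\begin{equation}
\label{HOPP boundary}
d_e(x,\partial)\leq2C_S\,\sys(x)\max\{1,\log(1/\sys(x))\},
\end{equation}
where $C_S$ depends on $S$, and that the same inequality holds in the opposite direction without the factor $C_S$. We shall determine how the inradius and the best constant $C_S$ grow with the genus. Following the strategy of Wu \cite{Wu19} for the Weil--Petersson metric, we begin with a Lipschitz estimate for the systole.

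\begin{proposition}
\label{systole}
For all $x,y\in\teich(S)$, we have
$$|\sys(x)^2-\sys(y)^2|\leq4\,d_e(x,y).$$
\end{proposition}

\begin{proof}
Let $\gamma$ be a shortest closed geodesic at some point of $\teich(S)$, and let $\ell$ be its length. Two distinct lifts $\tilde\gamma$ and $T\tilde\gamma$ are at distance at least $\ell/2$. Indeed, let $z\in\tilde\gamma$ and $z'\in T\tilde\gamma$. After composing $T$ with an element of the stabiliser of $\tilde\gamma$, we may assume that $d(z',Tz)\leq\ell/2$. Since $T$ is not the identity, we have $\ell\leq d(z,Tz)\leq d(z,z')+\ell/2$.

It follows that $i(\gamma,\gamma')\leq2\ell_{\gamma'}/\ell$ for every simple closed geodesic $\gamma'$. By \eqref{cosine} and the density of twists, we obtain
\begin{equation}
\label{slope}
|d\ell_\gamma(v)|\leq\frac2\ell\,\Vert v\Vert_e
\end{equation}
for every tangent vector $v$ at this point. In other words, $|d(\ell_\gamma^2)(v)|\leq4\Vert v\Vert_e$.

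The systole is locally the minimum of finitely many length functions. Along a piecewise $C^1$ path, it is therefore Lipschitz, and its derivative is almost everywhere that of the length of a shortest geodesic. Integrating along paths from $x$ to $y$, we obtain the proposition.
\end{proof}

Recall that every $x\in\moduli_g$ satisfies $\sys(x)\leq2\log(4g-2)$ \cite[Lemma 5.2.1]{Bus}, and that in every genus there is a surface with $\sys(x)\geq c\log g$ (see \cite{BuS} and also \cite{KS}).

\begin{theorem}
\label{inradius}
For every $x\in\moduli_g$, we have
$$\tfrac14\sys(x)^2\leq d_e(x,\partial)\leq C\,\sys(x)\,\Lambda(x).$$
Consequently, the inradius of $(\moduli_g,d_e)$ lies between $c(\log g)^2$ and $C(\log g)^2$, and the best constant $C_S$ in \eqref{HOPP boundary} lies between $c\log g$ and $C\log g$.
\end{theorem}

\begin{proof}
The first inequality follows from \cref{systole}. For the second, let $s=\sys(x)$, let $\gamma$ be a shortest closed geodesic on $x$, and consider the vector field
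$$V=-\nabla\ell_\gamma/\Vert\nabla\ell_\gamma\Vert_{\WP}^2$$
on $\teich(S)$. We have $d\ell_\gamma(V)=-1$. By \eqref{gradient} and \cref{easy},
$$\Vert V\Vert_1\leq C\Vert\e_\gamma\Vert_1/\ell_\gamma\leq C .$$

We follow the integral curve of $V$ from $x$ for as long as the systole is greater than $s/2$. On this part of the curve, we have $\ell_\gamma>s/2$, so that the Weil--Petersson speed is bounded, by \eqref{gradient}. The set $\{\sys\geq s/2\}$ is complete for the Weil--Petersson metric, by Mumford's compactness theorem. Hence the curve can be continued until it reaches a point $x_1$ with $\sys(x_1)=s/2$. Since $\ell_\gamma$ decreases at unit speed, this happens at a time at most $s/2$. Along the way, $\Lambda$ is at most $\Lambda(x)+\log2$. By \cref{L1}, we get $d_e(x,x_1)\leq Cs\Lambda(x)$.

Repeating this construction, we obtain points $x_j$ with $\sys(x_j)=2^{-j}s$ and
$$d_e(x_j,x_{j+1})\leq C\,2^{-j}s\,\bigl(\Lambda(x)+j\log2\bigr).$$
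Summing over $j$ gives the second inequality.

The upper bound on the inradius now follows from the bound $\sys(x)\leq2\log(4g-2)$. The upper bound on $C_S$ follows from the inequality
$$\Lambda(x)\leq(1+\log g)\max\{1,\log(1/\sys(x))\}.$$
The two lower bounds are obtained by applying the first inequality to a surface with $\sys(x)\geq c\log g$.
\end{proof}

On such a surface, the vector $V$ used above satisfies $\Vert V\Vert_1\leq C$, whereas $\Vert V\Vert_e\geq\sys(x)/2\geq c\log g$ by \eqref{slope}. Thus the dependence on the genus in \cref{L1} is optimal. In particular, the earthquake metric and the $L^1$-metric are not bi-Lipschitz equivalent with constants independent of $g$, although the diameters of $\moduli_g$ for these two metrics have the same order.

\end{document}
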